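\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\etag}{\operatorname{tag}}

\begin{document}

\title{A Short Proof of the $\Delta^{1.5}$ Bound for Streaming Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider edge coloring in the one-pass W-streaming model, where the edges of an $n$-vertex multigraph of maximum degree $\Delta$ are read in adversarial order and their colors are written to an output stream.

Chechik, Mukhtar and Zhang, and independently Behnezhad and Saneian for simple graphs, showed that $\tilde{O}(\Delta^{1.5})$ colors suffice in $\tilde{O}(n)$ space. In both algorithms an attempt to color an edge can fail, and much of the work goes into controlling the edges that are left over.

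We prove the theorem with a three-step algorithm that leaves no edge over. The analysis consists of one observation about degree counters and a union bound. The algorithm stores $O(n\log^2 n)$ words, always outputs a proper coloring, and uses $O(\Delta^{1.5})$ colors with high probability. It also colors each edge as soon as the edge arrives.
\end{abstract}

\section{Introduction}

A graph that is too large to store has an edge coloring that is too large to store as well. The W-streaming model \cite{DFR09} accommodates such problems by letting the algorithm write its answer to an output stream while it reads the input. An edge coloring algorithm in this model must forget almost all the colors it has announced, and yet never repeat a color at a vertex.

For adversarial edge orders, Behnezhad et al.\ \cite{BDH19} obtained $O(\Delta^2)$ colors in $\tilde{O}(n)$ space,\footnote{We write $\tilde{O}(f)$ for $f\cdot\log^{O(1)}f$.} where $n$ is the number of vertices and $\Delta$ is the maximum degree. Charikar and Liu \cite{CL21} extended this to $O(\Delta^2/s)$ colors in $\tilde{O}(ns)$ space, and Ansari et al.\ \cite{ASZ22} achieved that trade-off deterministically. The exponent was lowered to $1.5$ by Chechik, Mukhtar and Zhang \cite{CMZ24} for multigraphs, and independently by Behnezhad and Saneian \cite{SB24} for simple graphs.

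The quadratic bound can be proved in a paragraph, whereas the proofs of the $\Delta^{1.5}$ bound take several pages. It is natural to ask how much of the added complexity is needed. We show that a small change to the quadratic algorithms is enough.

\subsection{Our result}

We use the standard conventions. The vertex set is known in advance, parallel edges are allowed and loops are not, and the stream is fixed before the algorithm makes its random choices. Space is counted in words of $O(\log(n\Delta))$ bits, so that a word holds a vertex or a counter.

\begin{theorem}\label{main}
There is a single-pass randomized streaming algorithm that, for every undirected multigraph on $n$ vertices with maximum degree $\Delta$, outputs a proper edge coloring using $O(n\log^2 n)$ words of space. With probability $1-n^{-\omega(1)}$, it uses $O(\Delta^{1.5})$ colors. The algorithm does not need to know $\Delta$, and it outputs the color of each edge before reading the next one.
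\end{theorem}

This implies the main theorem of \cite{CMZ24}, which asserts $\tilde{O}(n)$ space and $\tilde{O}(\Delta^{1.5})$ colors with high probability. Our proof relies on no outside results.

\subsection{Related work}

For simple graphs, Chechik, Chen and Zhang \cite{CCZ25} have reduced the number of colors to $\tilde{O}(\Delta^{4/3+\epsilon})$ with a considerably more involved algorithm. We do not match that bound. Ghosh and Stoeckl \cite{GS24} studied low-memory \emph{online} algorithms, which must color each edge on arrival. For edge arrivals in near-linear space their bound is quadratic in $\Delta$, and they remark that it is unclear whether the algorithm of \cite{SB24} can be made online. We know of no earlier online algorithm with the guarantees of Theorem~\ref{main}.

\paragraph*{Earlier proofs} The proof in \cite{CMZ24} uses phases, degree classes and three families of palettes. It analyzes five ways in which an edge can be rejected, and recurses on the rejected edges.

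The closest proof to ours is that of \cite{SB24}. It reduces general graphs to bipartite graphs with one-sided vertex arrivals, colors each arriving star by a perfect matching lemma for random $3$-out graphs, and bounds the number of edges for which this fails. It then extends the algorithm to batches of edges, which it extracts from a buffer. The overview of \cite{CCZ25} sketches a lighter variant, the simplest argument we know of. That variant avoids the matching lemma, but it still reduces to bipartite graphs and to a single degree class. It colors only a constant fraction of the edges in expectation, so it also needs the recursion of \cite{CMZ24}. Our proof needs no reductions, degree classes, matching lemma or recursion, and parallel edges require no separate treatment.

\subsection{Technical Overview}

The starting point is the algorithm of \cite{BDH19}. Let $c_v$ count the edges seen so far at $v$, and give an arriving edge $vu$ the color $(c_v,c_u)$. A counter never repeats a value, so the coloring is proper as long as the color determines which of the two roles each endpoint played. To ensure this, add to the color a position at which the names of $v$ and $u$ differ, together with the bit of $v$ at that position. This label is due to Cole and Vishkin \cite{CV86}; a similar splitting by bits is used in \cite{CL21}.

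To save a factor $d\approx\sqrt{\Delta}$, round one of the counters and use $(\floor{c_v/d},c_u)$. A new edge can now conflict with earlier ones, but \emph{only with the last $d$ edges at $v$}. If these edges are still in memory, we see every conflict and can resolve it greedily with one more coordinate. A random shift of $c_u$ keeps that coordinate logarithmic.

We therefore keep the current interval of about $n$ edges in a buffer, and apply this rule whenever an endpoint has at least $d$ buffered edges. The remaining edges have fewer than $2d$ neighbors in the buffer, so $2d$ fresh colors per interval suffice for them. Up to logarithmic factors, the two kinds of edges cost $\Delta^2/d$ and $\Delta d$ colors. Slightly longer intervals absorb the logarithms.

The individual ingredients are known. Fresh colors for each interval come from \cite{CL21,ASZ22}. The threshold $\sqrt{\Delta}$ and randomly shifted counters appear in both \cite{CMZ24} and \cite{SB24}, and \cite{CMZ24} lengthens intervals to cancel a logarithm. Pairing a coarse counter at one endpoint with a shifted counter at the other is the idea of \cite{SB24}. Assadi et al.\ \cite{ACGS23} combine rounded degrees with a threshold on buffer degrees in their work on robust vertex coloring. Our contribution is to arrange these ingredients so that every conflict is visible in the buffer and is resolved on the spot.

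\section{Edge coloring with rounded counters}

\subsection{Algorithm description}

\paragraph*{Preparation} Until Section~\ref{unknown}, let $\Delta$ be a known upper bound on the degrees that is a power of $4$. By adding isolated vertices we may assume $n\geq 8$. Set
\[
\ell=\ceil{\log_2 n}\geq 3,\qquad d=\ell^2\sqrt{\Delta}.
\]
Name the vertices by distinct $\ell$-bit strings, and write $v[i]$ for the $i$-th bit of $v$. Each vertex $v$ stores an independent, uniformly random shift $r_v\in\{0,\dots,\Delta-1\}$ and a counter $c_v$, initially $0$.

Cut the stream into \emph{intervals} of $n\ell^2$ consecutive edges, the last of which may be incomplete. A buffer $B$, initially empty, holds the edges of the current interval that have been processed, together with their colors.

\paragraph*{Processing edges} An edge $e$ of the $t$-th interval is processed as follows.
\begin{enumerate}[(1),leftmargin=*]
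\item If each endpoint of $e$ has fewer than $d$ incident edges in $B$, call $e$ \emph{light} and set $\etag(e)=t$.

Otherwise call $e$ \emph{heavy}. Its \emph{center} $v$ is an endpoint with at least $d$ incident edges in $B$ (the one with the smaller name, if both qualify), and its \emph{leaf} $u$ is the other endpoint. Let $i$ be the first position with $v[i]\neq u[i]$, and set
\[
\etag(e)=\bigl(\,i,\ \ v[i],\ \ \floor{c_v/d},\ \ (c_u+r_u)\bmod\Delta\,\bigr).
\]

\item Output the color $(\etag(e),j)$, where $j$ is the least positive integer such that no edge of $B$ sharing an endpoint with $e$ has this color. Call $j$ the \emph{rank} of $e$.

\item Add $e$ and its color to $B$, and increment the counters of both endpoints. If $e$ ends the interval, empty $B$.
\end{enumerate}

\subsection{Proof of correctness}

For an endpoint $w$ of $e$, let $c_w(e)\in\{0,\dots,\Delta-1\}$ be the value of $c_w$ when $e$ arrives. These values, the set of heavy edges, and their centers and leaves are determined by the stream and do not depend on the shifts. A light edge and a heavy edge never have the same tag. We begin with the observation on which the proof rests.

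\begin{lemma}\label{key}
Let $f$ and $e$ be heavy edges with the same tag and a common endpoint $w$, where $f$ arrives before $e$. Then $w$ is the center of both, and $f$ is among the last $d$ edges at $w$ that precede $e$.
\end{lemma}
\begin{proof}
Let $(i,\beta)$ be the first two coordinates of the tag. In each of the two edges, the $i$-th bit of the center is $\beta$ and that of the leaf is $1-\beta$. So $w$ is either the center of both or the leaf of both. If it were the leaf of both, the last coordinate would give $c_w(f)\equiv c_w(e)\pmod{\Delta}$, contradicting $0\leq c_w(f)<c_w(e)<\Delta$. Hence $w$ is the center of both, and the third coordinate gives $c_w(e)-c_w(f)<d$.
\end{proof}

Validity follows at once.

\begin{lemma}\label{valid}
The algorithm always outputs a proper edge coloring and uses $O(n\log^2 n)$ words.
\end{lemma}
\begin{proof}
Let $f$ and $e$ have the same tag and a common endpoint $w$, where $f$ arrives before $e$. It suffices to show that $f\in B$ when $e$ arrives, since Step~(2) then gives them different ranks. If they are light, their tag says that they belong to the same interval. If they are heavy, then $w$ is the center of $e$ by Lemma~\ref{key}, so $B$ has at least $d$ edges at $w$. As $B$ is a suffix of the stream preceding $e$, it contains the last $d$ edges at $w$, and by Lemma~\ref{key} these include $f$.

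Every rank is less than $2\Delta$, so a color fits in $O(1)$ words. The algorithm stores $O(1)$ words for each vertex and for each of at most $n\ell^2$ buffered edges.
\end{proof}

The shifts are needed only to keep the ranks of heavy edges small.

\begin{lemma}\label{rank}
With probability at least $1-n\ell^6/(\ell!\sqrt{\Delta})$, every heavy edge has rank at most $\ell$.
\end{lemma}
\begin{proof}
Fix a heavy edge $e$ with center $v$, and note that $d\leq c_v(e)<\Delta$. Let $S$ be the set of the last $d$ edges at $v$ that precede $e$. If the rank of $e$ exceeds $\ell$, then there is a set $F$ of $\ell$ earlier heavy edges that have the same tag as $e$ and share an endpoint with it. By Lemma~\ref{key}, we have $F\subseteq S$, and no two edges of $F\cup\{e\}$ have the same leaf.

Now fix any set $F\subseteq S$ of $\ell$ heavy edges such that the edges of $F\cup\{e\}$ have distinct leaves. The last coordinates of these $\ell+1$ tags use the shifts of distinct vertices, so they are independent and uniform. They all agree with probability $\Delta^{-\ell}$. Therefore
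\[
\Pr[\text{the rank of $e$ exceeds $\ell$}]
\;\leq\;\binom{d}{\ell}\Delta^{-\ell}
\;\leq\;\frac{(d/\Delta)^{\ell}}{\ell!}
\;\leq\;\frac{(d/\Delta)^{3}}{\ell!}
\;=\;\frac{\ell^6}{\ell!\,\Delta^{1.5}}.
\]
Summing over the at most $n\Delta/2$ heavy edges proves the lemma.
\end{proof}

It remains to count the colors.

\begin{corollary}\label{count}
With probability at least $1-n\ell^6/(\ell!\sqrt{\Delta})$, the algorithm uses at most $5\Delta^{1.5}$ colors.
\end{corollary}
\begin{proof}
A light edge meets at most $2d-2$ edges of $B$, so its rank is less than $2d$. There are at most $\Delta/(2\ell^2)$ complete intervals, and their light edges use at most $2d\cdot\Delta/(2\ell^2)=\Delta^{1.5}$ colors. The light edges of an incomplete last interval use at most $2\Delta$ more, since every rank is less than $2\Delta$.

The third coordinate of a heavy tag lies in $\{1,\dots,\floor{\Delta/d}\}$. So there are at most $\ell\cdot 2\cdot(\Delta/d)\cdot\Delta=2\Delta^{1.5}/\ell$ possible heavy tags. In the event of Lemma~\ref{rank}, the heavy edges use at most $2\Delta^{1.5}$ colors.\footnote{The colors can also be written as integers of size $O(\Delta^{1.5})$. Number the possible heavy tags $1,\dots,T$. Write a heavy color $(\tau,j)$ as the even number $2(T(j-1)+\tau)$, and a light color $(t,j)$ as the odd number $2(2d(t-1)+j)-1$.}
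\end{proof}

\subsection{Adaptation to an unknown \texorpdfstring{$\Delta$}{Delta}}\label{unknown}

Now let $\Delta$ be the true maximum degree, which the algorithm is not told. We use the usual restarting argument \cite{CMZ24,GS24}. Keep the degrees of all vertices in $n$ further words. Let $D$ be the least power of $4$ that bounds the degrees of the graph read so far, including the current edge. Whenever $D$ changes, discard the running instance and start a new one from the current edge, with degree bound $D$ and fresh colors.

The restart times depend only on the stream, so each instance receives a fixed stream of maximum degree at most its bound $D$. By Lemma~\ref{valid}, the combined coloring is proper and the space is $O(n\log^2 n)$ words. The values of $D$ are distinct powers of $4$ below $4\Delta$. By Corollary~\ref{count}, the number of colors is at most $\sum_D 5D^{1.5}=O(\Delta^{1.5})$, except with probability at most
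\[
\sum_D\frac{n\ell^6}{\ell!\sqrt{D}}\;\leq\;\frac{2n\ell^6}{\ell!}\;=\;n^{-\omega(1)},
\]
where the last step uses $\ell!=2^{\Omega(\ell\log\ell)}=n^{\Omega(\log\log n)}$. This proves Theorem~\ref{main}.

\end{document}
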